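\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Nm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of linearized non-divergence]{A short proof of
linearized non-divergence for reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a reductive subgroup in a semisimple Lie group $G$. Richard and
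Shah proved that, once corrected by the centralizer of $H$, the elements of
$G$ cannot uniformly contract a piece of an $H$-orbit in any linear
representation. We give a short proof of this theorem in its full generality.
It consists of a trace identity, the inequality $e^t\geq 1+t$ and two
minimizations, and it appeals neither to Mostow's decomposition theorem nor to
his theorem on self-adjoint groups. We also shorten the deduction of the
companion theorem on focusing.
\end{abstract}

\maketitle

\section{Introduction}

Duke, Rudnick and Sarnak~\cite{DRS} related the counting of integer points on
a homogeneous variety $G/H$ to the distribution of translates of an $H$-orbit
in a finite volume quotient $G/\Gamma$. For reductive $H$ these translates
were studied by Eskin, Mozes and Shah~\cite{EMS,EMSGAFA}. Their method leads
to two questions about a linear representation of $G$: when can a translated
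piece of an $H$-orbit be small, and when can it stay bounded? The first
governs escape of mass, and the second governs the shape of the limit measures.

The first question was answered for tori in \cite[Proposition~4.4]{EMSGAFA}.
Richard and Shah~\cite{RS} answered both in general. Their results, with the
ultrametric analogue due to Richard~\cite{Ric}, underlie the description of
limit measures by Richard and Zamojski~\cite{RZ}. This article gives simpler
proofs of the two main theorems of~\cite{RS}.

\subsection{Terminological conventions}
Lie groups and representations are real and finite dimensional. Let $G$ be a
semisimple Lie group with Lie algebra $\lie{g}$. As in~\cite{RS}, a closed
connected subgroup $H$ is called \emph{reductive in $G$} if its Lie algebra
$\lie{h}$ acts completely reducibly on $\lie{g}$. The center of $G$ may be
infinite, and $H$ need not be algebraic. We write $Z$ for the identity
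component of the centralizer of $H$ in $G$.

\subsection{Statements of the main results}

\begin{theorem}[Linearized non-divergence {\cite[Theorem~1.1]{RS}}]
\label{main}
Suppose that $G$ is a connected semisimple Lie group and that $H$ is a
connected subgroup, reductive in $G$. Some closed subset $Y\subset G$ has the
following two properties.
\begin{enumerate}
\item[1)] $G=Y\cdot Z$.
\item[2)] For every $\Omega\subset H$ with nonempty interior, every
representation $\rho:G\to\GL(V)$ and every norm on $V$, there is $c>0$ with
\begin{equation}\label{ineq}
\sup_{\omega\in\Omega}\Nm{\rho(y\omega)v}\geq c\,\Nm{v}
\qquad\text{for all }y\in Y,\ v\in V.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Linearized focusing {\cite[Theorem~1.2]{RS}}]\label{focusing}
With $G$ and $H$ as above, let $Y\subset G$ be any set with property~2). Fix a
sequence $(y_n)$ in $Y$, a bounded set $\Omega\subset H$ with nonempty
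interior, and a vector $v$ in a representation $V$ of $G$. Let $F$ be the
subgroup of $G$ fixing every point of $\Omega v$. The following are equivalent.
\begin{enumerate}
\item[(A)] The union of the sets $y_n\Omega v$ is bounded in $V$.
\item[(B)] There is a compact set $C\subset G$ with $y_n\in CF$ for all $n$.
\end{enumerate}
\end{theorem}

\subsubsection{About Theorem~\ref{main}}
The proof in~\cite{RS} takes a Cartan involution preserving $H$ from Mostow's
work on self-adjoint groups~\cite{MosA}, and takes property~1) from his
decomposition theorem~\cite{MosB}. For property~2), it projects $\rho(y)$ to
the commutant of $H$ and bounds each eigenvalue of the projection by Jensen's
inequality. It then returns to $\Omega$ through a second equivariant
projection, on a space of matrix coefficients of $\End(V)$. The ultrametric
proof~\cite{Ric} uses the same two projections.

We work with the vector $v$ instead of the operator $\rho(y)$. Let $(a_j)$ be
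an orthonormal basis of the linear span of $\rho(H)$. For a suitable inner
product, the operator
\[
Q=\sum_j (a_jv)(a_jv)^*
\]
\emph{already commutes with $H$}, so there is nothing to project. It follows
that $\sum_j\Nm{e^{tX}a_jv}^2$ has derivative zero at $t=0$ whenever
$X\in[\lie{h},\lie{g}]$. For symmetric $X$ this function is convex, and
property~2) follows at once (Theorem~\ref{effective}).

This argument does not need the Cartan involution $\theta$ to preserve
$\lie{h}$. It only needs $\sum_i[x_i,\theta x_i]=0$ for some basis $(x_i)$ of
$\lie{h}$. Both this equation and property~1) express the vanishing of a
derivative at a minimum, and we prove them directly. So the two theorems of
Mostow are not needed. Apart from the basic properties of semisimple Lie
algebras, we use only the Cartan decomposition and Weyl's unitary trick.

Several ingredients come from earlier work. The set $Y$ is that of~\cite{RS},
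and so is the idea of combining convexity of the exponential with
orthogonality to the commutant. Section~\ref{first} is the familiar nearest
point argument for the existence part of Mostow's decomposition, written in
matrices. Minimizing a norm along an orbit is the method of Kempf and
Ness~\cite{KN}; see \cite{RSl,BL} for real groups. In particular,
\S\ref{choice} is a direct proof of a real form of Richardson's closed orbit
criterion for tuples~\cite{Rdn}, and Lemma~\ref{projection} is a computation
known from quiver representations~\cite[\S6]{King}. Finally,
Theorem~\ref{effective} is close in spirit to Losev's proof~\cite{Losev} of
Luna's criterion, where the moment map of an $H$-fixed vector is seen to
commute with $H$.

\subsubsection{About Theorem~\ref{focusing}}
We follow the plan of~\cite{RS}, which is to apply property~2) to an
equivariant polynomial map vanishing on the boundary of an orbit. There the
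map is supplied by a lemma of Kempf~\cite{Kempf}, after a comparison of the
metric and Zariski boundaries. Here it is explicit: it is an exterior power of
the infinitesimal action.

\section{Preliminaries}

In a representation $\rho$ we write $gw$ for $\rho(g)w$, and we use the same
letter for $X\in\lie{g}$ and for the operator $d\rho(X)$. The Killing form of
$\lie{g}$ is $B$.

\subsection{Cartan involutions}\label{cartan}
An involutive automorphism $\theta$ of $\lie{g}$ is a \emph{Cartan involution}
if $\langle X,X'\rangle=-B(X,\theta X')$ is positive definite. Such
involutions exist \cite[Corollary~6.18]{Knapp}. Let $\lie{k}$ and $\lie{p}$ be
the eigenspaces of $\theta$ for $1$ and $-1$, and let $K$ be the connected
subgroup of $G$ with Lie algebra $\lie{k}$. The Cartan decomposition
\cite[Theorem~6.31]{Knapp} says that
\begin{equation}\label{polar}
K\times\lie{p}\to G,\qquad (k,X)\mapsto k\exp X,
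\end{equation}
is a diffeomorphism, whatever the center of $G$.

Call an inner product on a representation $V$ \emph{adapted} if
$X^*=-\theta X$ on $V$ for all $X\in\lie{g}$. Then $K$ acts by isometries and
$\lie{p}$ by symmetric operators. The above inner product on $\lie{g}$ is
adapted, and every $V$ has one by the unitary trick. Indeed, the simply
connected group with Lie algebra $\lie{k}+i\lie{p}$ is compact by Weyl's
theorem \cite[Theorem~4.69]{Knapp}, so it preserves a Hermitian inner product
on $V\otimes\C$; restrict the real part to $V$.

We give $\End(V)$ the inner product $\Tr(a^*b)$. It is adapted for the action
of $G$ on $\End(V)$ by \emph{left multiplication}.

\subsection{Notational conventions}
For a Cartan involution $\theta$, put
\[
\lie{s}=\lie{p}\cap[\lie{h},\lie{g}],\qquad Y_\theta=K\exp(\lie{s}),
\]
where $[\lie{h},\lie{g}]$ is the linear span of the brackets. We say that
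$\theta$ is \emph{balanced} if $\lie{h}$ has a basis $x_1,\dots,x_m$ such that
\begin{equation}\label{balanced}
\sum_i[x_i,\theta x_i]=0.
\end{equation}

\begin{remark}
If $\theta\lie{h}=\lie{h}$, then a basis of eigenvectors shows that $\theta$
is balanced, and \S\ref{choice} can be skipped. This is the situation
considered in~\cite{RS}. For non-algebraic $H$, however, such a $\theta$ need
not exist, so criterion~(c) of \cite[\S1.1]{RS} should be applied to an
algebraic hull of $H$. For example, let $G=\mathrm{SL}_2(\C)$ and
$\lie{h}=\R x$ with $x=\mathrm{diag}(1+i,-1-i)$. Since $\ad x$ has the
eigenvalue $2+2i$, it is never symmetric or skew-symmetric, so
$\theta x\neq\pm x$. Our proof covers such groups without any reduction.
\end{remark}

\subsection{Two trace computations}

\begin{lemma}\label{trace}
Let $V$ be a representation of $G$. If $Q\in\End(V)$ commutes with $\lie{h}$,
then $\Tr(XQ)=0$ for all $X\in[\lie{h},\lie{g}]$.
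\end{lemma}

\begin{proof}
For $x\in\lie{h}$ and $U\in\lie{g}$ we have $\Tr([x,U]Q)=\Tr(U[Q,x])=0$.
\end{proof}

\begin{lemma}\label{projection}
Let $\theta$ be balanced. In a representation with an adapted inner product,
the orthogonal projection $\Pi$ onto an $\lie{h}$-stable subspace commutes
with $\lie{h}$.
\end{lemma}

\begin{proof}
Stability means $x_i\Pi=\Pi x_i\Pi$. So \eqref{balanced} gives
\[
0=\sum_i\Tr\bigl(\Pi[x_i,x_i^*]\bigr)
=\sum_i\bigl(\Nm{\Pi x_i}^2-\Nm{x_i\Pi}^2\bigr)
=\sum_i\Nm{\Pi x_i(\Id-\Pi)}^2 .
\]
Hence $\Pi x_i=\Pi x_i\Pi=x_i\Pi$ for every $i$.
\end{proof}

\section{Effective statements}

In this section $\theta$ is balanced, and $\rho:G\to\GL(V)$ is a
representation of dimension $N\geq1$ with an adapted inner product. Let
$A\subset\End(V)$ be the linear span of $\rho(H)$. Choose an orthonormal basis
$a_1,\dots,a_r$ of $A$ with $a_1=\Id/\sqrt N$.

\begin{theorem}\label{effective}
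For all $y\in Y_\theta$ and $v\in V$,
\[
\sum_j\Nm{y\,a_jv}^2\ \geq\ \sum_j\Nm{a_jv}^2\ \geq\ \frac{\Nm{v}^2}{N}.
\]
\end{theorem}

\begin{proof}
Let $G$ act on $\End(V)$ by left multiplication. The map $T:\End(V)\to V$,
$a\mapsto av$, commutes with $\lie{g}$. So does its adjoint $T^*$, because
both inner products are adapted. The subspace $A$ is $H$-stable, so the
orthogonal projection $\Pi$ onto $A$ commutes with $\lie{h}$ by
Lemma~\ref{projection}. Therefore
\[
Q=T\,\Pi\,T^*:\ w\longmapsto\sum_j\langle w,a_jv\rangle\,a_jv
\]
commutes with $\lie{h}$. Write $y=k\exp X$ with $k\in K$ and $X\in\lie{s}$.
By Lemma~\ref{trace},
\[
\sum_j\langle Xa_jv,a_jv\rangle=\Tr(XQ)=0 .
\]
As $X$ is symmetric and $e^t\geq1+t$, every $w\in V$ satisfies
\[
\Nm{yw}^2=\langle e^{2X}w,w\rangle\geq\Nm{w}^2+2\langle Xw,w\rangle .
\]
Summing over $w=a_jv$ gives the first inequality. For the second, keep only
the term $j=1$.
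\end{proof}

\begin{corollary}\label{constant}
Let $\Omega\subset H$ be such that $\rho(\Omega)$ spans $A$, and write
$a_j=\sum_l c_{jl}\,\rho(\omega_l)$ with finitely many $\omega_l\in\Omega$.
Then \eqref{ineq} holds for $Y=Y_\theta$, with
\[
c=\Bigl(N\sum_j\bigl(\textstyle\sum_l|c_{jl}|\bigr)^2\Bigr)^{-1/2}.
\]
\end{corollary}

\begin{proof}
Insert
$\Nm{y\,a_jv}\leq\bigl(\sum_l|c_{jl}|\bigr)\sup_{\omega\in\Omega}\Nm{y\omega v}$
in Theorem~\ref{effective}.
\end{proof}

\begin{remark}
The effective statement in \cite[Corollary~3.5]{RS} has a hypothesis~$(*)$ on
$\Omega$. It amounts to saying that, for $h\in H$, the tensor
$\rho(h)\otimes\rho(h)^{-1}$ is a linear combination of the
$\rho(\omega)\otimes\rho(\omega)^{-1}$ with $\omega\in\Omega$. Apply to the
second factor a linear form equal to $1$ at $\rho(h)^{-1}$. This shows that
$\rho(\Omega)$ spans $A$, so Corollary~\ref{constant} covers these sets too.
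\end{remark}

\section{Proof of Theorem~\ref{main}}

The theorem follows from the next proposition, whose parts are proved in turn.

\begin{proposition}\label{precise}
Let $G$ and $H$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] For every Cartan involution $\theta$, the set $Y_\theta$ is closed
and $G=Y_\theta\cdot Z$.
\item[(b)] There is a balanced Cartan involution.
\item[(c)] If $\theta$ is balanced, then $Y_\theta$ has property~2).
\end{enumerate}
\end{proposition}

\subsection{The first condition}\label{first}
The set $Y_\theta$ is closed by~\eqref{polar}. The Lie algebra $\lie{z}$ of
$Z$ is the centralizer of $\lie{h}$. Since $B$ is invariant and nondegenerate,
$\lie{z}$ and $[\lie{h},\lie{g}]$ are each other's orthogonals for $B$.

The group $\Ad(Z)$ is closed in $\GL(\lie{g})$. Indeed, as all derivations of
$\lie{g}$ are inner, it is the identity component of the group of
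automorphisms of $\lie{g}$ fixing $\lie{h}$ pointwise. The continuous function
\[
\delta(a)=\Tr\bigl((\log a^*a)^2\bigr),\qquad a\in\GL(\lie{g}),
\]
has compact sublevel sets, because a bound on $\delta(a)$ bounds the singular
values of $a$ from above and below. Hence any coset $gZ$ contains a point $y$
at which $\delta\circ\Ad$ is least on that coset. It suffices to show that
$y\in Y_\theta$.

Write $y=k\exp X$ with $k\in K$ and $X\in\lie{p}$, so that
$P=\Ad(y)^*\Ad(y)$ equals $e^{2\ad X}$. Let $U\in\lie{z}$ and $D=\ad U$.
Replacing $y$ by $y\exp(tU)$ replaces $P$ by $P_t=e^{tD^*}Pe^{tD}$. For
$f=\log^2$ we have the usual formula
$\frac{d}{dt}\Tr f(P_t)=\Tr(f'(P_t)\dot P_t)$. (It holds for polynomials by
cyclicity of the trace. Now expand $f$ in a power series about a number larger
than all eigenvalues of $P$.) At $t=0$, minimality gives
\[
0=\Tr\bigl(2P^{-1}(\log P)(D^*P+PD)\bigr)
=4\Tr\bigl((\log P)D\bigr)=8B(X,U).
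\]
Thus $X$ is orthogonal to $\lie{z}$, that is, $X\in[\lie{h},\lie{g}]$. This
proves~(a). \qed

\subsection{Choice of the involution}\label{choice}
Start from any Cartan involution $\theta$ and any basis $(x_i)$ of $\lie{h}$,
and set
\[
\psi(g)=\sum_i\Nm{\Ad(g)x_i}^2 .
\]
We claim that $\psi$ attains its infimum on $G$. It is invariant under $K$ on
the left and under $Z$ on the right. By~(a), it is enough to show that
\[
\mathcal{C}=\{X\in\lie{s}:\ \psi(\exp X)\leq\psi(1)\}
\]
is compact. This set is closed. It is star-shaped about $0$, because
$t\mapsto\psi(\exp tX)$ is a nonnegative combination of real exponentials and
hence convex. If $\mathcal{C}$ were unbounded, it would therefore contain a
ray $\R_{\geq0}X$ with $X\neq0$: take a limit point of $X_n/\Nm{X_n}$, where
$X_n\to\infty$ in $\mathcal{C}$.

Let $\lie{g}=\bigoplus_\mu\lie{g}_\mu$ be the eigenspace decomposition of
$\ad X$. Each $e^{t\ad X}x_i$ is bounded for $t\geq0$, so
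$\lie{h}\subset\bigoplus_{\mu\leq0}\lie{g}_\mu$. The least eigenvalue
$\lambda$ is negative, since $\ad X$ is symmetric, nonzero and of trace zero.
As $[\lie{g}_\mu,\lie{g}_\lambda]\subset\lie{g}_{\mu+\lambda}$, the space
$\lie{g}_\lambda$ is $\lie{h}$-stable. Because $H$ is reductive in $G$, some
projection $Q$ of $\lie{g}$ onto $\lie{g}_\lambda$ commutes with $\lie{h}$.
Then $\Tr(\ad X\circ Q)=\lambda\dim\lie{g}_\lambda\neq0$, contrary to
Lemma~\ref{trace}. This proves the claim.

Let $g$ minimize $\psi$, and put $u_i=\Ad(g)x_i$. Differentiating
$\psi(\exp(tU)g)$ at $t=0$ gives, for all $U\in\lie{g}$,
\[
0=\sum_i\langle[U,u_i],u_i\rangle=-B\Bigl(U,\sum_i[u_i,\theta u_i]\Bigr).
\]
So $\sum_i[u_i,\theta u_i]=0$, which says that the Cartan involution
$\Ad(g)^{-1}\theta\Ad(g)$ is balanced. This proves~(b). \qed

\subsection{The second condition}\label{second}
We may assume that $V\neq0$ and, all norms on $V$ being equivalent, that the
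norm comes from an adapted inner product. If a linear form $\ell$ on $\End(V)$
vanishes on $\rho(\Omega)$, then the analytic function $\ell\circ\rho$
vanishes on a nonempty open subset of the connected group $H$, hence on $H$.
So $\rho(\Omega)$ and $\rho(H)$ have the same span, and
Corollary~\ref{constant} applies. This proves~(c), and with it
Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{focusing}}

We use two classical facts about an orbit $O=Gw$ in a representation of a
connected semisimple Lie group.
\begin{enumerate}
\item[(O1)] Every orbit in $\overline O\smallsetminus O$ has smaller dimension
than $O$.
\item[(O2)] If $O$ is locally compact, then $G/G_w\to O$ is a homeomorphism
\cite[Ch.~II, Theorem~3.2]{Helgason}.
\end{enumerate}
To see (O1), recall that a semisimple linear Lie algebra is algebraic
\cite[Corollary~7.9]{Borel}. So the image of $G$ is the identity component of
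a real algebraic group, and its orbits are semialgebraic. Any nonempty
semialgebraic set $O$ satisfies $\dim(\overline O\smallsetminus O)<\dim O$
\cite[Proposition~2.8.13]{BCR}.

Let $W$ be the span of $\Omega v$. By \S\ref{second} it is also the span of
$Hv$, so it is $H$-stable. Let $G$ act on $E=\Hom(W,V)$ through $V$, and let
$\iota\in E$ be the inclusion. The stabilizer of $\iota$ is $F$. Since
$\Omega v$ is bounded and contains a basis of $W$, property (A) says exactly
that $(y_n\iota)$ is bounded in $E$.

\begin{proof}[Proof of $\mathrm{(B)}\Rightarrow\mathrm{(A)}$]
All the $y_n\iota$ lie in the compact set $C\iota$.
\end{proof}

\begin{proof}[Proof of $\mathrm{(A)}\Rightarrow\mathrm{(B)}$]
Put $O=G\iota$ and $d=\dim O$. For $S\in E$, the linear map
$\tau_S:\lie{g}\to E$, $X\mapsto XS$, has rank $\dim GS$. Define
\[
\Phi(S)=\Lambda^d\tau_S\ \in\ E'=\Hom(\Lambda^d\lie{g},\Lambda^dE).
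\]
The map $\Phi$ is continuous. It is $G$-equivariant, since
$\tau_{gS}=g\circ\tau_S\circ\Ad(g)^{-1}$. Also $\Phi(S)\neq0$ if and only if
$\dim GS\geq d$. So (O1) gives
\begin{equation}\label{orbit}
O=\{S\in\overline O:\ \Phi(S)\neq0\}.
\end{equation}
In particular $O$ is locally compact.

For $\omega\in\Omega$, the operator $R_\omega:S\mapsto S\circ\omega|_W$ on $E$
commutes with $G$ and sends $\iota$ to $\omega\iota$. Hence, for $y\in Y$,
\[
y\omega\,\Phi(\iota)=\Phi(R_\omega\,y\iota)
=(\Lambda^dR_\omega)\circ\Phi(y\iota).
\]
Since $\Omega$ is bounded, the right side has norm at most
$M\Nm{\Phi(y\iota)}$, with $M>0$ independent of $\omega$ and $y$. Property~2),
applied to $\Phi(\iota)\in E'$, now gives
\[
\Nm{\Phi(y\iota)}\geq\frac{c}{M}\,\Nm{\Phi(\iota)}>0
\qquad\text{for all }y\in Y.
\]
By (A), the closure of $\{y_n\iota\}$ in $E$ is compact. By the last
inequality and~\eqref{orbit}, it is contained in $O$. By (O2), the cosets
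$y_nF$ lie in a compact subset of $G/F$. Such a subset is covered by the image
of a compact subset of $G$, which proves (B).
\end{proof}

\end{document}
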